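\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sH}{\mathrm{H}}
\newcommand{\sI}{\mathrm{I}}
\newcommand{\sC}{\mathrm{C}}
\newcommand{\Past}{\mathrm{Past}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\acts}{\curvearrowright}

\begin{document}

\title{Subgroup formulas for f-invariant entropy beyond finite index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Seward proved that restricting an action of a finitely generated free group to a subgroup of finite index multiplies its f-invariant entropy by the index. We extend this theorem in two directions. First, for any action of a locally compact group, the f-invariant entropies of its free lattices, when defined, are proportional to their covolumes. This answers a question of Seward. Second, we give a subgroup inequality for every finitely generated subgroup, whatever its index. It is an equality in finite index, and its range of validity is optimal for every subgroup of the free group of rank two. It comes from a splitting of f-invariant entropy into a positive and a negative part. The bound on the negative part contains the strengthened Hanna Neumann inequality.
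\end{abstract}
\maketitle

\section{Introduction}

Bowen \cite{B10a} introduced f-invariant entropy in order to distinguish the Bernoulli shifts over a free group. It extends Kolmogorov--Sinai entropy and can often be computed, but it may be negative and may increase under factor maps. This paper studies how it changes when the acting group is changed.

We recall the definition. Let $G$ be a free group with a finite free generating set $S$ of size $r$, and let $B_n$ be the ball of radius $n$ in $G$. Let $G$ act by measure preserving bijections on a standard probability space $(X,\mu)$. For a countable partition $\alpha$ of finite Shannon entropy $\sH(\alpha)$ and for $W \subseteq G$, write $W\cdot\alpha=\bigvee_{g\in W}g\cdot\alpha$, and set
$$F_G(\alpha)=(1-2r)\sH(\alpha)+\sum_{s\in S}\sH(\alpha\vee s\cdot\alpha),\qquad f_G(\alpha)=\lim_{n\to\infty}F_G(B_n\cdot\alpha).$$
The value $f_G(\alpha)\in[-\infty,\infty)$ does not depend on $S$, and depends on $\alpha$ only through the factor it generates \cite{B10a,B10c}. If there is a generating partition $\alpha$ of finite Shannon entropy, one says that $f_G(X,\mu)$ is defined and equals $f_G(\alpha)$.

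Seward \cite{S14} proved that $f_H(X,\mu)=|G:H|\cdot f_G(X,\mu)$ for every subgroup $H$ of finite index. He asked whether the index can be replaced by a ratio of covolumes, and he showed by example that the formula fails in infinite index. We treat both situations.

\begin{thm}\label{INTRO LAT}
Let $\Lambda$ be a locally compact second countable group with Haar measure $m$, acting measure preservingly on a standard probability space $(X,\mu)$. Let $G,G'\leq\Lambda$ be lattices which are non-trivial finitely generated free groups. If $f_G(X,\mu)$ and $f_{G'}(X,\mu)$ are defined, then
$$\frac{f_G(X,\mu)}{m(G\backslash\Lambda)}=\frac{f_{G'}(X,\mu)}{m(G'\backslash\Lambda)}.$$
\end{thm}

For discrete $\Lambda$ this is Seward's formula. The lattices need not be commensurable or cocompact, and the action need not be free or ergodic. In particular the theorem applies to the free lattices of $\mathrm{PSL}_2(\R)$, and the common value is an entropy for the action of $\Lambda$. Seward also asked whether one side is defined exactly when the other is. We show that this fails, even for a connected Lie group.

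For a subgroup $H$ of infinite index, the whole $H$-action is usually too large to have finite entropy; see \cite{S16a} for cyclic $H$. We therefore consider the $H$-factors generated by finitely many translates of a partition. Write $r_H$ for the rank of $H$.

\begin{thm}\label{INTRO SUB}
Let $G$ be a finitely generated free group and let $H\leq G$ be non-trivial and finitely generated. Let $\Delta\subseteq G$ be a non-empty finite set whose elements lie in distinct right $H$-cosets. If
$$|\Delta|\geq\min\{|G:H|,\ r_H-1\},$$
then for every action $G\acts(X,\mu)$ and every partition $\alpha$ of finite Shannon entropy,
$$f_H(\Delta\cdot\alpha)\geq|\Delta|\cdot f_G(\alpha).$$
Equality holds if $|\Delta|=|G:H|$. If $G$ has rank two then, for every $H$, the condition on $|\Delta|$ is also necessary.
\end{thm}

For example, $f_H(\alpha)\geq f_G(\alpha)$ for every subgroup $H$ of rank two. Theorem \ref{INTRO SUB} follows from a finer statement. For a $G$-invariant $\sigma$-algebra $\Sigma$, Bowen's relative entropy $f_G(\alpha/\Sigma)$ is obtained by conditioning every Shannon entropy above on $\Sigma$. Define
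$$f_G^+(\alpha)=\sup_\Sigma f_G(\alpha/\Sigma),\qquad f_G^-(\alpha)=f_G^+(\alpha)-f_G(\alpha).$$
Both quantities are non-negative, and $f_G^+(\alpha)\leq\sH(\alpha)$.

\begin{thm}\label{INTRO PARTS}
Let $G$, $H$, $\Delta$ and $\alpha$ be as in Theorem \ref{INTRO SUB}, but with no condition on $|\Delta|$. Let $\beta\subseteq G\cdot\alpha$ be any partition of finite Shannon entropy. Then, with the convention $0\cdot\infty=0$,
\begin{enumerate}
\item[\rm (i)] $f_H^+(\Delta\cdot\alpha)\geq|\Delta|\cdot f_G^+(\alpha)$;
\item[\rm (ii)] $f_H^-(\beta)\leq\min\{|G:H|,\ r_H-1\}\cdot f_G^-(\alpha)$.
\end{enumerate}
Both are equalities if $|\Delta|=|G:H|$ and $\beta=\Delta\cdot\alpha$.
\end{thm}

So the positive part grows with the number of cosets used, while the negative part is controlled by the rank of $H$, however many cosets are used. Applied to generalized Bernoulli shifts, clause (ii) becomes the strengthened Hanna Neumann inequality of Friedman \cite{Fr} and Mineyev \cite{Mi}. This is not an independent proof of their theorem, because we use Mineyev's essential edges, in the form given by Dicks \cite{Di}.

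The closest earlier result to Theorem \ref{INTRO LAT}, apart from \cite{S14}, is the invariance of f-invariant entropy under bounded orbit equivalence, due to Bowen and Lin \cite{BL}. Our proof needs no bound on the cocycle relating the two lattices. We condition on that cocycle, as Rudolph and Weiss \cite{RW} do for amenable groups, and follow Shannon entropies through the Stallings folds \cite{St} which Gaboriau \cite{Ga} used to compute the cost of a treeing.

A connection between f-invariant entropy and Hanna Neumann type inequalities appears in work of Shomroni \cite{Sh}. He bounds the entropy of factors when a generating partition is stabilized by a non-cyclic subgroup. Our inequalities assume nothing about stabilizers. Their proof uses a random past, as in Seward's upper bound for Rokhlin entropy \cite{S16b}. The shifting argument in Proposition \ref{PROP FLOW} was suggested by proofs of threshold saturation in coding theory \cite{KRU,YJNP}.

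When $G$ has rank at least three, the constant in Theorem \ref{INTRO PARTS}(ii) is exact in finite index and cannot be improved as a function of $r_H$. We do not determine the best constant for each individual subgroup.

\subsection*{Organization}
Section \ref{SEC DEFN} fixes notation. Section \ref{SEC FINV} develops f-invariant entropy for random partitions. Section \ref{SEC HEIGHT} computes $f^+$ by means of a random height function on the Cayley tree. Theorems \ref{INTRO SUB} and \ref{INTRO PARTS} are proved in Section \ref{SEC SUB}, and Theorem \ref{INTRO LAT} in Section \ref{SEC LAT}.

\section{Definitions and Notation}\label{SEC DEFN}

Throughout, $G$ is a free group with a free generating set $S$ of size $r$, where $1\leq r<\infty$. The right Cayley tree $T$ has vertex set $G$ and edges $\{g,gs\}$ for $s\in S$. The group acts on $T$ on the left. Each edge is uniquely of the form $ge_s$, where $e_s=\{1,s\}$, and we call $s$ its \emph{label}. We identify a subtree with its vertex set.

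Actions are measure preserving actions on standard probability spaces. Partitions are countable and measurable, and null sets are ignored. We write $\beta\leq\alpha$ if $\alpha$ refines $\beta$. An infinite join denotes the generated $\sigma$-algebra, and an empty join is trivial.

We write $\sH(\alpha/\Sigma)$ for conditional Shannon entropy. When $\sH(\alpha)<\infty$, it is continuous along increasing and along decreasing sequences of $\sigma$-algebras. Conditional mutual information is
$$\sI(\alpha;\mathcal B/\Sigma)=\sH(\alpha/\Sigma)-\sH(\alpha/\mathcal B\vee\Sigma).$$
For two $\sigma$-algebras, $\sI(\mathcal A;\mathcal B/\Sigma)$ is the supremum of this quantity over finite partitions $\alpha\subseteq\mathcal A$. It is symmetric and monotone in $\mathcal A$ and $\mathcal B$. The chain rule gives
\begin{equation}\label{EQ CHAIN}
\sI(\mathcal A;\mathcal B/\Sigma)\leq\sI(\mathcal A;\mathcal C/\Sigma)+\sI(\mathcal A;\mathcal B/\mathcal C\vee\Sigma).
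\end{equation}

Fix an action $G\acts(X,\mu)$. An \emph{environment} is another action $G\acts(Z,\nu)$, and $\E$ denotes integration over $Z$. A \emph{random partition} is a partition $\zeta$ of $X\times Z$, with the diagonal action. We view it as a family of partitions $\zeta_z$ of $X$, so that $(g\cdot\zeta)_z=g\cdot\zeta_{g^{-1}z}$. Entropies are computed for fixed $z$ and are thus random variables. We always require $\E\,\sH(\zeta)<\infty$. Note that $\E\,\sH(\zeta)$ is the entropy of $\zeta$ conditioned on the Borel sets of $Z$.

Relations between random partitions are meant to hold for almost every $z$. We call $\zeta$ and $\xi$ \emph{equivalent} if $G\cdot\zeta=G\cdot\xi$. Multiplying $Z$ by another environment changes none of these notions, so we combine environments freely. An ordinary partition of finite entropy is a random partition which does not depend on $z$.

\section{f-invariant entropy}\label{SEC FINV}

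For a random partition $\zeta$ and an invariant $\sigma$-algebra $\Sigma$, which may be random, put
$$F_G(\zeta/\Sigma)=\E\Big[\sH(\zeta/\Sigma)-\sum_{s\in S}\sI(\zeta;s\cdot\zeta/\Sigma)\Big],\qquad f_G(\zeta/\Sigma)=\lim_{n\to\infty}F_G(B_n\cdot\zeta/\Sigma).$$
For ordinary partitions this agrees with the definition in the introduction. The next lemma is due to Bowen \cite{B10a,B10d}. We include the proof to cover random partitions.

\begin{lem}\label{LEM BASIC}
The sequence defining $f_G(\zeta/\Sigma)$ is non-increasing, so that $f_G(\zeta/\Sigma)\leq F_G(\zeta/\Sigma)\leq\E\,\sH(\zeta)$. Moreover
$$f_G(\zeta\vee\xi/\Sigma)=f_G(\xi/\Sigma)+f_G(\zeta/G\cdot\xi\vee\Sigma).$$
In particular, equivalent random partitions have the same value of $f_G(\,\cdot\,/\Sigma)$.
\end{lem}

\begin{proof}
We omit $\Sigma$ from the notation. Suppose $\eta\leq\zeta$ and $t\in S\cup S^{-1}$. Put $\zeta'=\zeta\vee t\cdot\eta$ and $d=\E\,\sH(\zeta'/\zeta)$. Replacing $\zeta$ by $\zeta'$ raises $\E\,\sH(\zeta)$ by $d$ and raises each $\E\,\sH(\zeta\vee s\cdot\zeta)$ by at most $2d$. For $s=t^{\pm1}$ the increase is at most $d$, because $\zeta'\vee t\cdot\zeta'=\zeta\vee t\cdot\zeta'$. Hence $F_G(\zeta')\leq F_G(\zeta)$.

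It follows that $F_G(B_n\cdot\zeta\vee B_k\cdot\xi)$ is non-increasing in both $n$ and $k$, and so its iterated limit is $f_G(\zeta\vee\xi)$. By the chain rule and martingale convergence,
$$\lim_{k\to\infty}\big(F_G(B_n\cdot\zeta\vee B_k\cdot\xi)-F_G(B_k\cdot\xi)\big)=F_G(B_n\cdot\zeta/G\cdot\xi).$$
Let $n\to\infty$ to get the formula. If $\zeta$ and $\xi$ are equivalent, its last term vanishes, and it also vanishes with their roles exchanged.
\end{proof}

For an ordinary partition $\alpha$ of finite entropy, define
$$\rho_G(\alpha)=\inf\{\E\,\sH(\zeta):\zeta\text{ is a random partition equivalent to }\alpha\},$$
where all environments are allowed. This is a relative Rokhlin entropy, and it does not involve $S$. Lemma \ref{LEM BASIC} gives
\begin{equation}\label{EQ RHO}
f_G^+(\alpha)\leq\rho_G(\alpha).
\end{equation}
The following is a form of the standard coding argument behind the subadditivity of Rokhlin entropy.

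\begin{lem}\label{LEM CODE}
Let $\xi,\eta$ be random partitions and let $\epsilon>0$. There are $n$ and a random partition $\zeta\subseteq G\cdot(\xi\vee\eta)$ such that $\E\,\sH(\zeta)\leq\E\,\sH(\xi/\eta)+\epsilon$ and $\xi\leq B_n\cdot(\zeta\vee\eta)$.
\end{lem}

\begin{proof}
Fix $s\in S$ and let $W=\{1,s,\dots,s^{n-1}\}$. Inside each member of $W\cdot\eta$, number the members of $W\cdot\xi$ by $1,2,\dots$ in order of decreasing conditional measure. Let $\kappa(x)$ be the number assigned to $x$. The member numbered $k$ has conditional measure at most $1/k$, so $\int\log\kappa\,d\mu\leq\sH(W\cdot\xi/W\cdot\eta)$. Comparing the distribution of $\kappa$ with the probability vector $(k^{-1-\delta}/C_\delta)_{k\geq1}$, we get
$$\E\,\sH(\kappa)\leq(1+\delta)\,n\,\E\,\sH(\xi/\eta)+\log C_\delta.$$
Add to the environment a uniformly random coset of the kernel of the homomorphism $G\to\Z/n\Z$ sending each generator to $1$. Let $\zeta$ be the partition given by $\kappa$ when the identity lies in this coset, and the trivial partition otherwise. Then $\E\,\sH(\zeta)=\E\,\sH(\kappa)/n$, which is small enough if we take $\delta$ small and then $n$ large. Some $s^{-i}$ with $0\leq i<n$ lies in the coset, and then $\xi\leq s^{-i}\cdot\zeta\vee s^{-i}W\cdot\eta$.
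\end{proof}

\begin{cor}\label{COR LOCAL}
For every $\epsilon>0$ there are $n$ and a random partition $\zeta$ equivalent to $\alpha$ such that $\E\,\sH(\zeta)<\rho_G(\alpha)+\epsilon$ and $\alpha\leq B_n\cdot\zeta$.
\end{cor}

\begin{proof}
Take $\zeta_0$ equivalent to $\alpha$ with $\E\,\sH(\zeta_0)<\rho_G(\alpha)+\epsilon/2$. Since $\E\,\sH(\alpha/B_k\cdot\zeta_0)$ tends to $0$, we may apply Lemma \ref{LEM CODE} to $\xi=\alpha$ and $\eta=B_k\cdot\zeta_0$ for large $k$, and join the result to $\zeta_0$.
\end{proof}

Suppose that the environment equivariantly determines a total order on the edges of $T$. For an edge $e=\{u,v\}$, let $L_e$ and $R_e$ be the components of $u$ and $v$ in the forest of edges strictly smaller than $e$.

\begin{lem}\label{LEM ORDER}
For every such order and every random partition $\zeta$,
$$\sum_{s\in S}\E\,\sI(L_{e_s}\cdot\zeta;R_{e_s}\cdot\zeta)\leq\E\,\sH(\zeta)-f_G(\zeta).$$
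\end{lem}

\begin{proof}
For a finite subtree $A$ and an edge $e$, put
$$\sC(A)=\sum_{g\in A}\sH(g\cdot\zeta)-\sH(A\cdot\zeta),\qquad i_e(A)=\sI\big((A\cap L_e)\cdot\zeta;(A\cap R_e)\cdot\zeta\big).$$
Then $i_e(A)$ is monotone in $A$, and vanishes unless $e$ is an edge of $A$. Adding the edges of $A$ in increasing order shows that $\sC(A)=\sum_e i_e(A)$.

We have $\sI(B_n\cdot\zeta;tB_n\cdot\zeta)\geq\sH((B_n\cap tB_n)\cdot\zeta)$ and $|B_n|-\sum_{t\in S}|B_n\cap tB_n|=1$. Therefore
\begin{align*}
\E\,\sH(\zeta)-F_G(B_n\cdot\zeta)&\geq\E\Big[\sC(B_n)-\sum_{t\in S}\sC(B_n\cap tB_n)\Big]\\
&=\sum_{s\in S}\E\Big[\sum_{g\in G}i_{e_s}(gB_n)-\sum_{\{g,g'\}}i_{e_s}(gB_n\cap g'B_n)\Big].
\end{align*}
The equality uses invariance, the last sum is over the edges of $T$, and only finitely many terms are non-zero. Pair each edge with its endpoint further from $1$. By monotonicity the last bracket is at least $i_{e_s}(B_n)$. Now let $n\to\infty$.
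\end{proof}

\section{Random heights}\label{SEC HEIGHT}

In this section $H\leq G$ is non-trivial and finitely generated, and $U\subseteq T$ is an $H$-invariant subtree with finitely many orbits of vertices. Such a subtree can be chosen to contain any given finite set. Let $D\subseteq U$ be a subtree containing exactly one vertex from each orbit.

By Schreier's construction there is a free generating set $S_H$ of $H$ such that the edges of $D$, together with the edge joining $D$ to $hD$ for each $h\in S_H$, represent the $H$-orbits of edges of $U$. Call this set of representatives $E_0$. We use $S_H$ to define $F_H$ and the balls $B_n^H$. If $H=G$, we take $U=T$, $D=\{1\}$ and $S_H=S$.

Fix partitions $\beta_v$ of $X$, for $v\in U$, which have finite entropy and satisfy $\beta_{hv}=h\cdot\beta_v$ for $h\in H$. Write $\beta[W]=\bigvee_{w\in W}\beta_w$ and $\beta=\beta[D]$.

For each vertex $v$ of $T$ and each edge $e$ containing $v$, choose an \emph{increment} $\phi(e)-\phi(v)$, independently and uniformly in $[-1,1]$. The increments form an environment. Together with $\phi(1)=0$ they determine a \emph{height function} $\phi$ on the vertices and edges of $T$. For $v\in U$ let $\Past(v)=\{w\in U:\phi(w)<\phi(v)\}$, and put
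$$p=\sum_{v\in D}\E\,\sH\big(\beta_v/\beta[\Past(v)]\big).$$

\begin{lem}\label{LEM PAST}
$\rho_H(\beta)\leq p$.
\end{lem}

\begin{proof}
Fix $\epsilon>0$. Choose $n$ so that, with $W=B_n^HD$, replacing each $\Past(v)$ by $\Past(v)\cap W$ increases $p$ by less than $\epsilon$. Let $M$ be a large integer, let $y$ be independent and uniform in $[0,M)$, and set
$$\ell(w)=\big\lfloor M\cdot((\phi(w)+y)\bmod M)\big\rfloor\in\{0,\dots,M^2-1\}.$$
The law of $\ell$ is invariant. With probability tending to $1$ as $M\to\infty$, the functions $\ell$ and $\phi$ induce the same strict order on $W$. Put
$$\xi_j=\beta[\{v\in D:\ell(v)=j\}],\qquad\eta_j=B_n^H\cdot\bigvee_{i<j}\xi_i=\beta[\{w\in W:\ell(w)<j\}].$$
For large $M$ we have $\sum_j\E\,\sH(\xi_j/\eta_j)<p+2\epsilon$. Apply Lemma \ref{LEM CODE}, for the group $H$, to each pair $(\xi_j,\eta_j)$ with error $\epsilon/M^2$. Let $\zeta$ be the join of the resulting partitions. By induction on $j$, every $\xi_j$ lies in $H\cdot\zeta$. So $\zeta$ is equivalent to $\beta$, and $\E\,\sH(\zeta)<p+3\epsilon$.
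\end{proof}

Now let $\psi$ be a random function from the edges of $T$ to a bounded interval $[0,K]$, with $G$-invariant law and independent of $\phi$. Put $\tau(e)=\phi(e)+\psi(e)$. Almost surely $\tau$ is injective, so it defines an invariant random order on the edges.

Fix $N>0$. For an edge $e=\{u,v\}$ of $U$, let $L_e^N$ be the set of $w\in U$ such that $\phi(w)+N<\tau(e)$ and every edge $e'$ on the path from $w$ to $u$ has $\tau(e')<\tau(e)$. Define $R_e^N$ in the same way with $v$ in place of $u$.

\begin{prop}\label{PROP FLOW}
Let $\Sigma$ be an $H$-invariant $\sigma$-algebra on $X$, and let $\gamma$ be a partition of finite entropy with $\beta\leq\gamma\subseteq H\cdot\beta$. Set $\gamma_v=h\cdot\gamma$ for $v\in hD$. For $e=\{u,v\}\in E_0$ put
$$\Theta_e=\min\Big\{\sI\big(\beta[L_e^N];\beta[R_e^N]/\Sigma\big),\ \sI\big(\gamma_u;\beta[L_e^N\cup R_e^N]/\Sigma\big)\Big\}.$$
Then
$$F_H(\gamma/\Sigma)+\sum_{e\in E_0}\E\,\Theta_e\geq\sum_{v\in D}\E\,\sH\big(\beta_v/\beta[\Past(v)]\vee\Sigma\big).$$
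\end{prop}

The idea is to reveal the partitions $\beta_w$ over time, and to divide the information received about $\gamma_v$ among the directions from which it arrives. The independent increments make this division almost additive.

\begin{proof}
All entropies in this proof are conditioned on $\Sigma$, which we omit. By the choice of $E_0$,
\begin{equation}\label{EQ TREE}
F_H(\gamma)=\sum_{v\in D}\sH(\gamma_v)-\sum_{\{u,v\}\in E_0}\sI(\gamma_u;\gamma_v).
\end{equation}
For $w,v\in U$, let $a(w,v)$ be the maximum of $\phi(w)+N$ and of the values of $\tau$ on the edges between $w$ and $v$. We think of it as the time at which $\beta_w$ arrives at $v$. Fix $\delta>0$. Terms written $O(\delta)$ are bounded by $\delta$ times a constant depending only on $r$, $|D|$ and $\sH(\gamma)$.

\underline{Vertices.} Fix $v\in U$, of degree $d$ in $U$. Let $V_0=\{v\}$, and let $V_1,\dots,V_d$ be the components of $U\setminus\{v\}$. Put $V_i(t)=\{w\in V_i:a(w,v)\leq t\}$ and
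$$\Psi(t_0,\dots,t_d)=\sH\big(\gamma_v/\beta[V_0(t_0)\cup\dots\cup V_d(t_d)]\big).$$
This function is non-increasing in each variable. It equals $\sH(\gamma_v)$ when all variables are sufficiently negative, and tends to $0$ as they all tend to $+\infty$.

Let $\one_0,\dots,\one_d$ be the standard basis of $\R^{d+1}$ and let $\one$ be its sum. For $x\in\R^{d+1}$ define
$$A_i^v(x)=\frac1\delta\int_\R\big(\Psi(t\one+x)-\Psi(t\one+x+\delta\one_i)\big)\,dt.$$
Since $\frac1\delta\int_\R(\Psi(t\one+x)-\Psi((t+\delta)\one+x))\,dt=\sH(\gamma_v)$, we have $0\leq A_i^v(x)\leq\sH(\gamma_v)$ and
\begin{equation}\label{EQ TELE}
\sum_{i=0}^dA_i^v\big(\delta(\one_0+\dots+\one_{i-1})\big)=\sH(\gamma_v).
\end{equation}
We claim that
\begin{equation}\label{EQ SHIFT}
\E A_i^v(x)=\E A_i^v(0)+O(\delta)\qquad\text{for all }x\in\{0,\delta\}^{d+1}.
\end{equation}
Adding a multiple of $\one$ to $x$ does not change $A_i^v(x)$, so we may instead assume that $x_0=0$ and $|x_j|\leq\delta$. Decrease the increment from $v$ to its $j$-th edge by $x_j$, for each $j\geq1$. Relative to $\phi(v)$, this decreases $a(w,v)$ by $x_j$ for all $w\in V_j$, and so it turns $A_i^v(0)$ into $A_i^v(x)$. It changes the law of the increments by at most $d\delta$ in total variation. This proves the claim.

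For $\phi(v)+N-\delta\leq t<\phi(v)+N$, the set $W=\bigcup_iV_i(t)$ lies in $\Past(v)$. Since $\beta_v\leq\gamma_v$, the integrand of $A_0^v(0)$ at such $t$ is $\sH(\beta_v/\beta[W])$. Hence
\begin{equation}\label{EQ SELF}
A_0^v(0)\geq\sH\big(\beta_v/\beta[\Past(v)]\big).
\end{equation}

\underline{Edges.} Fix $e=\{u,v\}\in E_0$ and write $\tau=\tau(e)$. Say that $e$ is the $i$-th edge at $u$ and the $k$-th edge at $v$. Let $\cL_t$ be the join of the $\beta_w$ with $w$ on the $u$-side of $e$ and $a(w,u)\leq t$. Define $\cR_t$ similarly for $v$.

Let $b(t)$ be the sum of the integrands of $A_i^u(0)$ and $A_k^v(\delta\one-\delta\one_k)$. Nothing crosses $e$ before time $\tau$, so
$$b(t)=\begin{cases}
\sI(\gamma_u;\cR_{t+\delta}/\cL_t)+\sI(\gamma_v;\cL_{t+\delta}/\cR_{t+\delta})&\text{if }\tau-\delta\leq t<\tau,\\
\sI(\gamma_u;\cR_{t+\delta}/\cL_t\vee\cR_t)+\sI(\gamma_v;\cL_{t+\delta}/\cL_t\vee\cR_{t+\delta})&\text{if }t\geq\tau.
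\end{cases}$$
Put
$$j(t)=\sI(\gamma_u;\gamma_v/\cL_t\vee\cR_t),\qquad\theta(t)=\min\{\sI(\cL_t;\cR_t),\ \sI(\gamma_u;\cL_t\vee\cR_t)\}.$$
For $t\geq\tau$, two applications of \eqref{EQ CHAIN} give $j(t)\leq b(t)+j(t+\delta)$. Since $j(t)\to0$ as $t\to\infty$, it follows that
\begin{equation}\label{EQ LATE}
\int_\tau^{\tau+\delta}j(t)\,dt\leq\int_\tau^\infty b(t)\,dt.
\end{equation}
For $\tau-\delta\leq t<\tau$, inequality \eqref{EQ CHAIN} gives
\begin{align*}
\sI(\gamma_u;\gamma_v)&\leq\sI(\gamma_u;\cR_{t+\delta})+\sI(\gamma_v;\cL_{t+\delta}/\cR_{t+\delta})+j(t+\delta)\\
&\leq\sI(\cL_t;\cR_{t+\delta})+b(t)+j(t+\delta).
\end{align*}
It also gives $\sI(\gamma_u;\gamma_v)\leq\sI(\gamma_u;\cL_{t+\delta}\vee\cR_{t+\delta})+j(t+\delta)$. As $\theta$ is non-decreasing, for these $t$ we have
$$\sI(\gamma_u;\gamma_v)\leq\theta(\tau+\delta)+b(t)+j(t+\delta).$$
Averaging over $t$ and using \eqref{EQ LATE}, we obtain
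$$\sI(\gamma_u;\gamma_v)\leq\theta(\tau+\delta)+A_i^u(0)+A_k^v(\delta\one-\delta\one_k).$$
Increase the two increments $\phi(e)-\phi(u)$ and $\phi(e)-\phi(v)$ by $2\delta$. This raises $\tau$ by $2\delta$ relative to all other heights, and so turns $\theta(\tau-\delta)$ into $\theta(\tau+\delta)$. Since $0\leq\theta\leq\sH(\gamma)$, we get $\E\,\theta(\tau+\delta)=\E\,\theta(\tau-\delta)+O(\delta)$. Also $\theta(\tau-\delta)\leq\Theta_e$. With \eqref{EQ SHIFT}, this yields
\begin{equation}\label{EQ EDGE}
\sI(\gamma_u;\gamma_v)\leq\E\,\Theta_e+\E A_i^u(0)+\E A_k^v(0)+O(\delta).
\end{equation}

\underline{Summation.} Sum \eqref{EQ EDGE} over $E_0$. By $H$-invariance, each $\E A_i^v(0)$ with $v\in D$ and $i\geq1$ occurs exactly once. Thus \eqref{EQ TELE} and \eqref{EQ SHIFT} give
$$\sum_{\{u,v\}\in E_0}\sI(\gamma_u;\gamma_v)\leq\sum_{e\in E_0}\E\,\Theta_e+\sum_{v\in D}\big(\sH(\gamma_v)-\E A_0^v(0)\big)+O(\delta).$$
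Apply \eqref{EQ TREE} and \eqref{EQ SELF}, and let $\delta\to0$.
\end{proof}

\begin{prop}\label{PROP PLUS}
We have $f_H^+(\beta)=\rho_H(\beta)=p$. The supremum defining $f_H^+(\beta)$ is attained by a $\sigma$-algebra contained in $H\cdot\beta$.
\end{prop}

\begin{proof}
Consider the remote past
$$\Pi_\phi=\bigcap_{t\in\R}\beta[\{w\in U:\phi(w)<t\}].$$
Changing finitely many increments changes $\phi$ by a bounded function, and therefore does not change $\Pi_\phi$. For a Borel set $A\subseteq X$, the conditional expectation of its indicator given $\Pi_\phi$ is a measurable $L^2(X,\mu)$-valued function of the increments. By Kolmogorov's zero-one law it is almost surely constant. Letting $A$ range over a countable generating algebra, we see that $\Pi_\phi$ almost surely equals a fixed $\sigma$-algebra $\Pi$. It is $H$-invariant because the law of the increments is.

Apply Proposition \ref{PROP FLOW} with $\Sigma=\Pi$, $\psi=0$ and $\gamma=B_n^H\cdot\beta$. The right-hand side is $p$, since $\Pi\subseteq\beta[\Past(v)]$. Moreover
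$$\Theta_e\leq\sI\big(\gamma_u;\beta[\{w\in U:\phi(w)<\tau(e)-N\}]/\Pi\big),$$
which tends boundedly to $0$ as $N\to\infty$. So $F_H(B_n^H\cdot\beta/\Pi)\geq p$ for every $n$. By \eqref{EQ RHO} and Lemma \ref{LEM PAST},
$$p\leq f_H(\beta/\Pi)\leq f_H^+(\beta)\leq\rho_H(\beta)\leq p.\qedhere$$
\end{proof}

The case $H=G$ shows that $f^+=\rho$ for every finitely generated free group and every free generating set. So $f^+$ and $f^-$ depend neither on the free generating set nor on the partition chosen to generate a given factor.

\section{Subgroups and f-invariant entropy}\label{SEC SUB}

We first order the edges of $T$ without randomness. Let $G=G_1\geq G_2\geq\cdots$ be the lower central series. Its intersection is trivial and its successive quotients are free abelian \cite[Chapter 5]{MKS}. Order each $G_k/G_{k+1}$, and declare $g\prec g'$ when $g^{-1}g'$ lies in some $G_k\setminus G_{k+1}$ and has positive image in $G_k/G_{k+1}$.

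Write $S=\{s_1,\dots,s_r\}$, and order the edges $ge_{s_i}$ first by $g$ and then by $i$. This total order $\prec$ is $G$-invariant. With $H$ and $U$ as in Section \ref{SEC HEIGHT}, call an edge $e$ of $U$ \emph{essential} if both of its endpoints lie in infinite components of the forest formed by the edges $e'\prec e$ of $U$.

\begin{lem}[Mineyev \cite{Mi}, Dicks \cite{Di}]\label{LEM ESS}
There are at most $r_H-1$ orbits of essential edges under $H$.
\end{lem}

\begin{proof}
Delete the essential edges from $U$, and suppose some component $C$ is finite. Let $e$ be the least of the finitely many edges of $U$ leaving $C$. No path of edges smaller than $e$ can leave $C$, so $e$ is not essential. This is a contradiction.

Hence, after the essential edges are deleted from the finite graph $H\backslash U$, no component is a tree. So at least as many edges as vertices remain. Before the deletion there were $r_H-1$ more edges than vertices.
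\end{proof}

The next lemma lets us imitate $\prec$ by the random orders of Section \ref{SEC HEIGHT}.

\begin{lem}\label{LEM APPROX}
Let $E_1$ be a finite set of edges of $T$, and let $C,\epsilon>0$. There is a non-negative, uniformly bounded random function $\psi$ on the edges of $T$, with $G$-invariant law, such that with probability at least $1-\epsilon$ we have $\psi(e')>\psi(e)+C$ for all $e\prec e'$ in $E_1$.
\end{lem}

\begin{proof}
The rule defining $\prec$ also gives a left-invariant order on $Q=G/G_k$. For large $k$, the quotient map $g\mapsto\bar g$ is strictly increasing on the set $W$ of endpoints of edges in $E_1$. Since $Q$ is nilpotent, it is amenable. So there is a finite set $\Omega\subseteq Q$ with
$$\Big|\bigcap_{g\in W}\bar g\Omega\Big|\geq(1-\epsilon)\Big|\bigcup_{g\in W}\bar g\Omega\Big|.$$
Give the elements of $Q$ independent uniform marks in $[0,1]$. Let $o(q)$ be the element of $q\Omega$ with the least mark, and let $n(q)$ be the position of $o(q)^{-1}q$ in the ordered set $\Omega^{-1}$. Put
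$$\psi(ge_{s_i})=(C+1)\big(r\cdot n(\bar g)+i\big).$$
With probability at least $1-\epsilon$ the points $o(\bar g)$, $g\in W$, all coincide. In that case $g\mapsto n(\bar g)$ is strictly increasing on $W$, and the conclusion holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{INTRO PARTS}]
(i) Choose $U\supseteq\Delta$. Let $\beta_v=v\cdot\alpha$ for $v\in H\Delta$, and let $\beta_v$ be trivial for all other $v$. Then $\beta[D]$ and $\Delta\cdot\alpha$ generate the same $H$-factor. Exactly $|\Delta|$ vertices of $D$ lie in $H\Delta$. Each of them contributes to $p$ at least
$$\E\,\sH\big(\alpha/\{g\in G:\phi(g)<\phi(1)\}\cdot\alpha\big),$$
with equality if $H\Delta=G$. By Proposition \ref{PROP PLUS} for $G$, this quantity is $f_G^+(\alpha)$. Now Proposition \ref{PROP PLUS} for $H$ gives (i), together with its equality case.

(ii) Put $c=\min\{|G:H|,r_H-1\}$. Replacing $\alpha$ by $\alpha\vee\beta$, we may assume $\beta\leq\alpha$. Choose $U$ and $D$ containing $1$. Let $\beta_h=h\cdot\beta$ for $h\in H$, and let $\beta_v$ be trivial for all other $v$. Then $\beta[D]=\beta$, and $\beta[W]\subseteq W\cdot\alpha$ for every $W\subseteq U$.

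Fix $\gamma=B_k^H\cdot\beta$ and $\epsilon>0$. By Corollary \ref{COR LOCAL} and Proposition \ref{PROP PLUS}, there are $n$ and a random partition $\zeta$ equivalent to $\alpha$ with
$$\alpha\leq B_n\cdot\zeta,\qquad\E\,\sH(\zeta)-f_G(\zeta)\leq f_G^-(\alpha)+\epsilon.$$

For each inessential $e\in E_0$, choose an endpoint whose component $C_e$ in the forest of edges $e'\prec e$ of $U$ is finite. Every edge of $U$ leaving $C_e$, other than $e$, is greater than $e$. Let $E_1$ consist of $E_0$ and all these edges.

The differences of $\phi$ on $E_1$ are bounded by a constant. So Lemma \ref{LEM APPROX} gives $\psi$, with values in some $[0,K]$, such that $\tau=\phi+\psi$ orders $E_1$ in the same way as $\prec$ with probability at least $1-\epsilon$. Take $N\geq K+2n$, and also $N\geq K+2|C_e|$ for every inessential $e\in E_0$. Propositions \ref{PROP FLOW} and \ref{PROP PLUS}, with $\Sigma$ trivial, give
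\begin{equation}\label{EQ MAIN}
f_H^+(\beta)-F_H(\gamma)\leq\sum_{e\in E_0}\E\,\Theta_e.
\end{equation}

Suppose $e$ is inessential. When $\tau$ orders $E_1$ as $\prec$ does, one of $L_e^N$ and $R_e^N$ is contained in $C_e$. That set is empty, since $\tau(e)\leq\phi(w)+2|C_e|+K$ for $w\in C_e$. Hence $\E\,\Theta_e\leq\epsilon\,\sH(\gamma)$.

Now suppose $e$ is essential, with label $s$. Let $L_e$ and $R_e$ be the subtrees of $T$ in Lemma \ref{LEM ORDER}, for the order $\tau$. If $w\in L_e^N$, every edge $e'$ of the ball $wB_n$ satisfies
$$\tau(e')\leq\phi(w)+2n+K<\tau(e).$$
So $wB_n\subseteq L_e$. Therefore $\beta[L_e^N]\subseteq L_e\cdot\zeta$, and likewise $\beta[R_e^N]\subseteq R_e\cdot\zeta$. By $G$-invariance,
$$\E\,\Theta_e\leq\E\,\sI(L_{e_s}\cdot\zeta;R_{e_s}\cdot\zeta).$$
The set $E_0$ contains at most $|G:H|$ edges with a given label, and at most $r_H-1$ essential edges. So each label is carried by at most $c$ essential edges of $E_0$. Now \eqref{EQ MAIN} and Lemma \ref{LEM ORDER} give
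$$f_H^+(\beta)-F_H(\gamma)\leq c\,\big(f_G^-(\alpha)+\epsilon\big)+\epsilon\,|E_0|\,\sH(\gamma).$$
Let $\epsilon\to0$ and then $k\to\infty$. This proves (ii).

Finally, suppose $|\Delta|=|G:H|$. Then $f_H(\Delta\cdot\alpha)=|\Delta|\cdot f_G(\alpha)$ by \cite{S14}, or by Theorem \ref{INTRO LAT}. Subtracting this from the equality in (i) gives $f_H^-(\Delta\cdot\alpha)=|\Delta|\cdot f_G^-(\alpha)$. If $r\geq2$ then $c=|\Delta|$, since $r_H-1=|G:H|(r-1)$. If $r=1$ then both sides vanish by (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{INTRO SUB}]
With $c$ as above and $|\Delta|\geq c$, Theorem \ref{INTRO PARTS} gives
$$f_H(\Delta\cdot\alpha)\geq|\Delta|\cdot f_G^+(\alpha)-c\cdot f_G^-(\alpha)\geq|\Delta|\cdot f_G(\alpha).$$
The equality case was noted above. For necessity, let $r=2$, let $G$ act trivially on two points of equal mass, and let $\alpha$ separate them. Then $f_G(\alpha)=-\log2$ and $f_H(\Delta\cdot\alpha)=-(r_H-1)\log2$. So the inequality forces $|\Delta|\geq r_H-1$.
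\end{proof}

We now apply the theorem to generalized Bernoulli shifts.

\begin{cor}[Friedman \cite{Fr}, Mineyev \cite{Mi}]\label{COR HN}
Let $H,J\leq G$ be non-trivial and finitely generated. Suppose that $g_1,\dots,g_k$ lie in distinct double cosets $HgJ$ and that the groups $J_i=H\cap g_iJg_i^{-1}$ are non-trivial. Then
$$\sum_{i=1}^k(r_{J_i}-1)\leq(r_H-1)(r_J-1).$$
\end{cor}

\begin{proof}
Let $X=\{0,1\}^{G/J}$ with the uniform product measure, and let $\alpha$ record the coordinate at $J$. Then $F_G(B_n\cdot\alpha)/\log2$ is the Euler characteristic of the subgraph of the Schreier graph of $G/J$ spanned by the ball of radius $n$. Hence $f_G(\alpha)=(1-r_J)\log2$.

Select each element of $G$ independently with probability $\epsilon$. Let $\zeta$ be $\alpha$ if $1$ is selected, and trivial otherwise. Since $J$ is infinite and fixes $\alpha$, the random partition $\zeta$ is equivalent to $\alpha$. So $f_G^+(\alpha)=0$ and $f_G^-(\alpha)=(r_J-1)\log2$.

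The partitions $g_i\cdot\alpha$ generate independent $H$-factors, isomorphic to $\{0,1\}^{H/J_i}$. Their join $\beta$ therefore satisfies $f_H^-(\beta)\geq-f_H(\beta)=\sum_i(r_{J_i}-1)\log2$. Apply Theorem \ref{INTRO PARTS}(ii).
\end{proof}

In this example, take $J$ of rank two and $H\leq J$. Then $H$ fixes $\alpha$, and
$$f_H^-(\alpha)=(r_H-1)\log2=(r_H-1)\cdot f_G^-(\alpha).$$
So in no non-cyclic $G$ can the constant $r_H-1$ be replaced by a smaller function of the rank.

\begin{prob}
Let $G$ have rank at least three and let $H$ have infinite index. Is the best constant in Theorem \ref{INTRO PARTS}(ii) the same as the best constant for the actions $\{0,1\}^{G/J}$?
\end{prob}

\section{Lattices in locally compact groups}\label{SEC LAT}

Of the preceding results, the proof of Theorem \ref{INTRO LAT} uses only Lemma \ref{LEM BASIC}.

Fix an action $G\acts(X,\mu)$ and an environment $(Z,\nu)$. Consider a $G$-equivariant random countable set with an equivariant map to $G$. Its \emph{intensity} is the expected number of elements mapped to $1$. By invariance of $\nu$, this number does not depend on the choice of the map.

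A \emph{decorated graph} is an equivariant random connected graph $\Gamma$, possibly with multiple edges, together with the following equivariant data.
\begin{enumerate}
\item A map $\Gamma\to T$ which sends edges to edges and is onto on vertices. The vertices and edges of $\Gamma$ are required to have finite intensity.
\item A partition $\pi_x$ of $X$ for each vertex or edge $x$, with $\pi_e\leq\pi_x$ whenever $x$ is an endpoint of $e$. The sum of $\sH(\pi_x)$ over the vertices $x$ above $1$ is required to be integrable.
\end{enumerate}
Let $M_s$ be the sum of $\sH(\pi_e)$ over the edges above $e_s$. We require this to be integrable too. Let $\chi(\Gamma)$ be the intensity of vertices minus the intensity of edges. Let $\chi_{\sH}(\Gamma)$ be the same difference with each $x$ given weight $\sH(\pi_x)$.

\begin{lem}\label{LEM FOLD}
Let $\Gamma$ be a decorated graph, and let $\zeta$ be the join of the $\pi_x$ over the vertices $x$ above $1$. There are events $A_s\subseteq Z$ such that
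$$\sum_{s\in S}\nu(A_s)\leq1-r-\chi(\Gamma),\qquad F_G(\zeta)\leq\chi_{\sH}(\Gamma)+\sum_{s\in S}\int_{A_s}M_s\,d\nu.$$
In particular $\chi(\Gamma)\leq1-r$.
\end{lem}

\begin{proof}
For $t\in S\cup S^{-1}$, a \emph{$t$-round} is the following operation, performed for all $g\in G$ at once. Identify those edges above $\{g,gt\}$ which have the same endpoint above $g$, and identify the endpoints above $gt$ of identified edges. Decorate each new vertex or edge by the join of the partitions merged in it. The result is a decorated graph with the same $\zeta$. The vertices above $gt$ are affected only by the edges above $\{g,gt\}$.

To measure the effect of a round, make the identifications above $\{g,gt\}$ one pair of edges $e,e'$ at a time. Let $x,x'$ be their current endpoints above $gt$. The total entropy of the edges falls by $\sI(\pi_e;\pi_{e'})$.

If $x\neq x'$, then one vertex and one edge disappear, and the total entropy of the vertices falls by $\sI(\pi_x;\pi_{x'})\geq\sI(\pi_e;\pi_{e'})$. If $x=x'$, then only an edge disappears, and we call the step a \emph{collapse}. The number of collapses is the number of edges lost minus the number of vertices lost, so it does not depend on the order of the steps.

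Let $s\in S$ be $t^{\pm1}$. By invariance, the round raises $\chi$ by the expected number of collapses above $e_s$. It raises $\chi_{\sH}$ by at most the integral of the decrease in $M_s$ over the event that such a collapse occurs.

Perform rounds forever, cycling through $S\cup S^{-1}$. Let $A_s$ be the event that a collapse ever occurs above $e_s$. Each $M_s$ only decreases, so $\chi_{\sH}$ rises in total by at most $\sum_s\int_{A_s}M_s\,d\nu$, where $M_s$ has its initial value.

The fibers over $T$ are finite, so each of them eventually stabilizes. The limit graph is connected and its map to $T$ is locally injective and onto on vertices. Since $T$ is a tree, this map is an isomorphism. By dominated convergence $\chi$ tends to $1-r$, which gives the first inequality.

Likewise $\chi_{\sH}$ tends to $\E[\sH(\zeta)-\sum_s\sH(\pi_s)]$, where $\pi_s$ is the final decoration of $e_s$. This limit is at least $F_G(\zeta)$, because $\pi_s$ is coarser than both $\zeta$ and $s\cdot\zeta$.
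\end{proof}

\begin{proof}[Proof of Theorem \ref{INTRO LAT}]
Let $S'$ be a free generating set for $G'$, of size $r'$, and put $\lambda=m(G\backslash\Lambda)/m(G'\backslash\Lambda)$. Let $\alpha'$ be a generating partition of finite entropy for $G'$. We will show that
\begin{equation}\label{EQ LAT}
f_G(X,\mu)\leq\lambda\cdot F_{G'}(\alpha').
\end{equation}
Applying this to the joins of $\alpha'$ over balls of $G'$ gives $f_G(X,\mu)\leq\lambda\cdot f_{G'}(X,\mu)$, and the theorem follows by symmetry.

As the environment take $Z=\Lambda/G'$, with its invariant probability measure. We regard each $z\in Z$ as a subset of $\Lambda$. Fix a Borel fundamental domain $\mathcal D$ for the left action of $G$ on $\Lambda$. Since $\Lambda$ contains a lattice it is unimodular, and $\E\,|z\cap\mathcal D|=\lambda$.

Let $V$ be the disjoint union of $z$ and $G$. Define $P:V\to G$ to be the identity on $G$ and to send $z\cap g\mathcal D$ to $g$. Choose a Borel section $\sigma:Z\to\Lambda$, and put $q(g)=g\,\sigma(g^{-1}z)\in z$. Consider two equivariant connected graphs on $V$:
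\begin{itemize}
\item $\Gamma'$ has the edges $(w,ws')$ for $w\in z$, $s'\in S'$, and $(g,q(g))$ for $g\in G$;
\item $\Gamma''$ has the edges $(g,gs)$ for $g\in G$, $s\in S$, and $(w,P(w))$ for $w\in z$.
\end{itemize}
The set $V$ has intensity $\lambda+1$, the edges of $\Gamma'$ have intensity $\lambda r'+1$, and the edges of $\Gamma''$ have finite intensity. The \emph{length} of an edge is the distance in $T$ between the images of its endpoints under $P$.

Let $\Gamma_n$ consist of the edges of $\Gamma'$ of length at most $n$, together with those edges of $\Gamma''$ whose endpoints are not joined by a path of such edges. Then $\Gamma_n$ is connected. Since $\Gamma'$ is connected, the intensity of the edges taken from $\Gamma''$ tends to $0$ as $n\to\infty$.

Subdivide each edge of $\Gamma_n$ of length $l$ into $l+2$ edges. Map it to the geodesic in $T$ between the images of its endpoints, followed by one step along $s_1$ and one step back. The lengths are bounded, so the intensities remain finite. Subdivision does not change $\chi$, so
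$$\lim_{n\to\infty}\chi(\Gamma_n)=\lambda(1-r').$$
Lemma \ref{LEM FOLD}, with trivial decorations, gives $\lambda(1-r')\leq1-r$. Exchanging $G$ and $G'$ gives the opposite inequality, and we recover Gaboriau's relation $\lambda(1-r')=1-r$. Hence
\begin{equation}\label{EQ SMALL}
1-r-\chi(\Gamma_n)\longrightarrow0.
\end{equation}

Now fix $k$, and decorate $\Gamma_n$ for $n\geq k$ as follows. A vertex $w\in z$ receives $w\cdot\alpha'$. On the path replacing an edge $(w,ws')$ of length at most $k$, the first edge receives $w\cdot\alpha'$ and the first interior vertex receives $w\cdot\alpha'\vee ws'\cdot\alpha'$. The remaining edges and interior vertices of that path receive $ws'\cdot\alpha'$. Everything else receives the trivial partition.

Each such path contributes $-\sI(\alpha';s'\cdot\alpha')$ to the weighted count. So if $\lambda_{s',k}$ is the intensity of the edges $(w,ws')$ of length at most $k$, then
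$$\chi_{\sH}(\Gamma_n)=\lambda\,\sH(\alpha')-\sum_{s'\in S'}\lambda_{s',k}\,\sI(\alpha';s'\cdot\alpha').$$
The integrable functions $M_s$ and the random partition $\zeta$ of Lemma \ref{LEM FOLD} depend on $k$ but not on $n$. The $\sigma$-algebra $G\cdot\zeta$ contains $w\cdot\alpha'$ for every $w\in z$, and so it contains all measurable sets. Thus $\zeta$ is equivalent to a generating partition for $G$, and Lemma \ref{LEM BASIC} gives $f_G(X,\mu)\leq F_G(\zeta)$.

Apply Lemma \ref{LEM FOLD} and let $n\to\infty$. By \eqref{EQ SMALL} the measures $\nu(A_s)$ tend to $0$, so the integrals of the fixed functions $M_s$ over $A_s$ tend to $0$. We obtain
$$f_G(X,\mu)\leq\lambda\,\sH(\alpha')-\sum_{s'\in S'}\lambda_{s',k}\,\sI(\alpha';s'\cdot\alpha').$$
Finally $\lambda_{s',k}\to\lambda$ as $k\to\infty$, which proves \eqref{EQ LAT}.
\end{proof}

Seward \cite{S14} defines the f-invariant entropy of a finitely generated virtually free group as that of a free subgroup of finite index, divided by the index. Covolume is multiplied by the index, so Theorem \ref{INTRO LAT} also holds for infinite, finitely generated, virtually free lattices.

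We finish with the other half of Seward's question.

\begin{prop}
There are a connected Lie group $\Lambda$, finitely generated free lattices $G,G'\leq\Lambda$, and an ergodic action $\Lambda\acts(X,\mu)$ such that $f_{G'}(X,\mu)$ is defined and $f_G(X,\mu)$ is not.
\end{prop}

\begin{proof}
Let $\Lambda=\mathrm{PSL}_2(\R)\times\R/\Z$ act on $X=\R/\Z$ by translation through its second coordinate. Let $G_0\leq\mathrm{PSL}_2(\R)$ be a finitely generated free lattice. Put $G=G_0\times\{0\}$, and let $G'$ be the graph of a homomorphism $G_0\to\R/\Z$ with dense image. The partition into two semicircles is generating for $G'$. The group $G$ acts trivially on a space without atoms, so it has no countable generating partition.
\end{proof}

In this example $f_{G'}(X,\mu)=-\infty$, since the action factors through an abelian quotient \cite{S16a}. We do not know whether this degeneracy can be avoided.

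\begin{prob}
In the setting of Theorem \ref{INTRO LAT}, suppose that the lattices are non-cyclic and that $f_{G'}(X,\mu)$ is defined and finite. Must $f_G(X,\mu)$ be defined?
\end{prob}

\end{document}
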